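# Sharp limits of ensemble learning using simple perceptrons for arbitrary online learning rules

Claude

*Autonomous unpublished manuscript*

## Abstract

We study $K$ nonlinear perceptrons that learn online from the same examples, in the thermodynamic limit. For the rules analyzed so far, an ensemble lowers the generalization error only by a bounded factor. We determine what it can achieve for an arbitrary rule. The ensemble error $\epsilon_K$ and a nonincreasing single-student error $\epsilon_1$ satisfy $\epsilon_K^2\gtrsim\epsilon_1/[t(\ln K)^{3/2}]$, where $t$ is the number of examples per weight. This bound is sharp, including the power of the logarithm. If a student learns with exponent $\gamma$, the best possible exponent of a large ensemble is $(1+\gamma)/2$. A deterministic, time-independent variant of AdaTron learning attains this value for each $0<\gamma<1$. We also obtain the exact optimal coefficient of $1/t$ for any prescribed variety among students, for both the majority vote and the weight mean. Sustaining an ensemble gain $G$ necessarily raises the ensemble error by a factor of order $G/(\ln G)^{3/2}$.

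## I. INTRODUCTION

Combining many weak learning machines, or students, often gives a better predictor than any one of them [1,2]. Statistical mechanics makes this improvement calculable. Krogh and Sollich [3] treated linear students in batch learning, and Hara and Okada [4] treated them in online learning.

For perceptrons with sign outputs, Urbanczik [5] analyzed online learning by a large ensemble. He showed that the ensemble reduces the error of perceptron learning asymptotically by the factor $1/\sqrt2$, and he noted the same factor for AdaTron learning. He also proved that a large ensemble can be imitated by one student with a smoothed rule. It therefore cannot beat the optimal single-student curve $0.88/t$ of Kinouchi and Caticha [6].

Miyoshi, Hara and Okada [7] extended the theory to a finite number $K$ of students. At $t=50$ they obtained large-$K$ error ratios of about 0.99, 0.72 and 0.68 for Hebbian, perceptron and AdaTron learning. They concluded that AdaTron learning preserves the variety among students best of the three. In their simulations the ensemble left the asymptotic order of the error unchanged.

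These studies do not tell us how much an ensemble can gain when the rule is arbitrary, or what that gain costs. For instance, the bound of Ref. [5] allows students with error $t^{-1/3}$ to form an ensemble with error $t^{-1}$. Splitting the data suggests a different limit. If each student uses a fraction $1/K$ of the examples, one expects $\epsilon_1\approx K/t$ and $\epsilon_K\approx\sqrt K/t$, that is, $\epsilon_K^2\approx\epsilon_1/t$. Random subsampling underlies online bagging [8], and averaging over split data is known to improve rates in some nonregular estimation problems [9,10]. To our knowledge, no corresponding bound for all online rules has been given.

In this paper we optimize over all rules. First, we prove that no rule improves the ensemble error suggested by data splitting by more than a factor of order $(\ln K)^{3/4}$ [Eq. (15)]. Next, we find the exact optimal learning curve for a prescribed variety among students [Eq. (18)]. The optimal rules show that the logarithmic improvement can be realized. Finally, we give a fixed deterministic rule, within the class of Ref. [7], whose ensemble has a larger learning exponent than its students [Eq. (25)]. Its ensemble exponent is the largest that our bound permits.

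## II. MODEL

The teacher $\boldsymbol B$ and the students $\boldsymbol J_1,\dots,\boldsymbol J_K$ are $N$-dimensional vectors. The components of $\boldsymbol B$ and of the initial students are independent $\mathcal N(0,1)$ variables. Each input $\boldsymbol x$ has independent $\mathcal N(0,1/N)$ components. We write

$$v=\boldsymbol B\cdot\boldsymbol x,\qquad y=\operatorname{sgn}(v),\qquad |\boldsymbol J_k|=l_k\sqrt N,\qquad u_k=\boldsymbol J_k\cdot\boldsymbol x/l_k .$$

At step $m=tN$, all students receive the same new example and are updated by

$$\boldsymbol J_k^{m+1}=\boldsymbol J_k^m+f_k\,\boldsymbol x^m,\qquad f_k=f(t,l_k,y,u_k,\omega,\xi_k).\tag{1}$$

Here $\omega$ is a random number shared by the students, and the $\xi_k$ are independent, identically distributed private random numbers. Both are renewed at each step. The rules $f(y,u)$ of Ref. [7], annealed learning rates and random subsampling are all included. The essential restrictions are that the students use the same rule and do not communicate.

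The ensemble output is either the majority vote, with $K$ odd, or the output of the mean weight vector, called the weight mean. The generalization error $\epsilon_g$ is the probability that this output differs from $y$. We write $\epsilon_K$ for the error of the weight mean, so that $\epsilon_1$ is the error of one student.

We take $N\to\infty$ first, at fixed $t$ and $K$. The students then have a common length $l$, a direction cosine $R$ with the teacher, and a mutual direction cosine $q$. These obey [5,7]

$$\frac{d(lR)}{dt}=\langle f_kv\rangle,\qquad \frac{dl^2}{dt}=2l\langle f_ku_k\rangle+\langle f_k^2\rangle,\qquad \frac{d(l^2q)}{dt}=2l\langle f_ku_{k'}\rangle+\langle f_kf_{k'}\rangle,\tag{2}$$

with $k\ne k'$, and $l=1$, $R=q=0$ at $t=0$. The averages are over the random numbers and over standard Gaussian fields with $\langle u_kv\rangle=R$ and $\langle u_ku_{k'}\rangle=q$.

All our results concern solutions of Eq. (2) for which $\langle f_k^2\rangle$ is locally integrable in time. Reents and Urbanczik [11] proved that the order parameters converge in probability to such a solution at each finite $t$ under the following conditions. Near the solution, the mean increments must converge to a Lipschitz function of the order parameters, and the rescaled increments must have bounded second moments. The rules constructed below satisfy these conditions, piecewise in time, because they grow at most linearly in $u$ and are averaged over nondegenerate Gaussian densities.

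## III. THEORY

Let $\phi$ and $\Phi$ be the standard Gaussian density and distribution function, and let $\kappa=\sqrt{2/\pi}$. A dot denotes $d/dt$. We write $A\sim B$ if $A/B\to1$, and $A\asymp B$ if $A/B$ stays between positive constants.

We separate the components parallel and transverse to the teacher:

$$a=lR,\quad c=l^2(1-R^2),\quad d=l^2(q-R^2),\quad \rho=\frac dc,\quad \sigma=\sqrt{1-R^2},\quad \tau=\frac{\sigma}{|R|}.\tag{3}$$

Then $u_k=Rv+\sigma z_k$, where the $z_k$ are standard Gaussian variables, independent of $v$, with mutual correlation $\rho$. Small $\rho$ means a large variety among students. Define

$$M=\langle f_k^2\rangle,\quad Q=\langle f_kf_{k'}\rangle,\quad P=M-Q,\quad \Gamma=\frac{\langle f_kz_k\rangle}{\sqrt c},\quad D=\langle f_kv\rangle-\Gamma a .$$

Since $\langle f_kz_{k'}\rangle=\rho\langle f_kz_k\rangle$, Eq. (2) becomes

$$\dot a=\Gamma a+D,\qquad \dot c=2\Gamma c+M,\qquad \dot d=2\Gamma d+Q.\tag{4}$$

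We first check that $c>0$ and $0\le\rho<1$ at all finite times. The Cauchy–Schwarz inequality gives $\dot c\ge-2\sqrt{cM}+M\ge-c$, so $c>0$. Since $P\ge0$, the linear equation for $c-d$ keeps $c-d>0$. By the Hermite expansion in $z_k$, the average $Q$ is a power series in $\rho$ with nonnegative coefficients whose sum is at most $M$. Hence $Q\ge-|\rho|M$, and Gronwall's inequality prevents $d$ from becoming negative.

When $a\neq0$, put $T=d/a^2=\rho\tau^2$ and $W=(c-d)/a^2=(1-\rho)\tau^2$. Equation (4) gives

$$\dot T=-\frac{2D}{a}T+\frac Q{a^2},\qquad \dot W=-\frac{2D}{a}W+\frac P{a^2},\qquad \dot\rho=\frac{Q-\rho M}{c}.\tag{5}$$

Next we express the errors in these variables. Both ensemble outputs equal $\operatorname{sgn}(Rv+\sigma\zeta)$, where $\zeta$ is the mean of $z_1,\dots,z_K$ for the weight mean and their median for the majority vote. For $R>0$, conditioning on $\zeta$ gives

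$$\epsilon_g=\langle\Phi(\tau|\zeta|)\rangle-\tfrac12\le\frac{\tau\langle|\zeta|\rangle}{\sqrt{2\pi}},\tag{6}$$

with asymptotic equality as $\tau\to0$. The weight mean has parallel component $a$ and squared transverse length $c_K=d+(c-d)/K$. Therefore

$$\cot^2(\pi\epsilon_K)=\frac{a^2}{c_K}=\frac1{\tau^2[\rho+(1-\rho)/K]}.\tag{7}$$

We call $G=\tan(\pi\epsilon_1)/\tan(\pi\epsilon_\infty)=\rho^{-1/2}$ the gain of the ensemble. For small errors it is the ratio $\epsilon_1/\epsilon_\infty$.

The conditional law of $v$ given $u_1,\dots,u_K$ is Gaussian, with mean proportional to $R\sum_ku_k$. Thus no function of the $u_k$ has error below $\min(\epsilon_K,1-\epsilon_K)$.

The majority vote is worse by at most a constant factor. Indeed, the median of $K$ independent standard Gaussian variables exceeds $x>0$ with probability at most $[4\Phi(x)(1-\Phi(x))]^{K/2}\le e^{-Kx^2/4}$. Its variance is therefore at most $8/K$, and $\langle\zeta^2\rangle\le8[\rho+(1-\rho)/K]$. By Eq. (6), the majority vote has error at most $(2/\sqrt\pi)\tan(\pi\epsilon_K)$ when $R>0$. All statements below about the order of $\epsilon_K$ hence apply to both outputs.

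Put $M_K=Q+P/K$. Equation (4) gives $\dot c_K=2\Gamma c_K+M_K$, and so

$$\frac{d}{dt}\frac{a^2}{c_K}=2\frac a{c_K}D-\frac{a^2}{c_K^2}M_K\le\frac{D^2}{M_K}.\tag{8}$$

The right side is read as zero if $M_K=0$. This calculation holds for every real $K>0$, which we will use.

It remains to express $D$, $Q$ and $P$ through a function of one variable. Let $z,z'$ be standard Gaussian variables with correlation $\rho$. For a real function $g$, define

$$\begin{aligned}\mathcal Q_{\rho,R}[g]&=\int_0^\infty ds\,e^{-\sigma^2s^2/2}\langle g(Rs+z)g(Rs+z')\rangle,\\ \mathcal M_R[g]&=\int_0^\infty ds\,e^{-\sigma^2s^2/2}\langle g(Rs+z)^2\rangle,\qquad \mathcal P_{\rho,R}=\mathcal M_R-\mathcal Q_{\rho,R}.\end{aligned}\tag{9}$$

Let $h_n$ be the orthonormal Hermite polynomials. Mehler's formula gives

$$\mathcal Q_{\rho,R}[g]=\int_0^\infty ds\,e^{-\sigma^2s^2/2}\sum_{n\ge0}\rho^n\langle g(Rs+z)h_n(z)\rangle^2,\tag{10}$$

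and $\mathcal P_{\rho,R}$ has $1-\rho^n$ in place of $\rho^n$. Both forms are nonnegative and convex in $g$. Moreover, $\mathcal Q_{0,R}\le\mathcal Q_{\rho,R}\le\mathcal Q_{0,R}+\rho\mathcal M_R$. We omit the index $R$ when $R=1$ and $\sigma=0$. In that case $\mathcal M[g]=\int g^2\Phi$.

Given a rule at time $t$, let $g(w)$ be the average of $yf$ at $u=y\sigma w$ over $y$, $\omega$ and $\xi$. The variable $s=|v|/\sigma$ has density $\kappa\sigma e^{-\sigma^2s^2/2}$, and $yu_k/\sigma=Rs+yz_k$. We claim that

$$D=\kappa\langle g(z)\rangle,\qquad Q\ge\kappa\sigma\,\mathcal Q_{\rho,R}[g],\qquad P\ge\kappa\sigma\,\mathcal P_{\rho,R}[g].\tag{11}$$

For the equality, put $F(v)=\langle g(Rv/\sigma+z)\rangle_z$. Gaussian integration by parts in $z$ gives

$$D=2\int_0^\infty\phi(v)\,[vF(v)-F'(v)]\,dv=2\phi(0)F(0).$$

For the inequalities, fix $y$ and $\omega$ and average $yf$ over $\xi$ alone. This leaves $Q$ unchanged and can only decrease $M$. The remaining average over $y$ and $\omega$ is handled by convexity.

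Averaging out the private part of the field is the idea behind Urbanczik's smoothed rule [5], whose noise term is $Q$. Our results come from also keeping $P$, which measures how much the rule scatters the students.

## IV. RESULT

### A. Two estimates for the quadratic forms

We first show that $\langle g(z)\rangle^2$ can be large compared with $\mathcal Q$ only if $\mathcal M$ is exponentially larger. The method, polynomial approximation followed by an endpoint inequality, is standard in stable analytic continuation [12].

Let $|R|\le1$, $\mathcal M_R=\mathcal M_R[g]<\infty$, and

$$E(s)=e^{-\sigma^2s^2/4}\int g(w)\,\phi(w-Rs)\,dw .$$

Then $E(0)=\langle g(z)\rangle$ and $\int_0^\infty E^2ds=\mathcal Q_{0,R}[g]$. By Eq. (9), some $s_0\in[0,1]$ satisfies $\langle g(Rs_0+z)^2\rangle\le e^{1/2}\mathcal M_R$. For complex $\lambda$ we have $\int|\phi(x-\lambda)|^2/\phi(x)\,dx=e^{|\lambda|^2}$. The Cauchy–Schwarz inequality therefore shows that $E$ is entire and that

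$$|E(s)|^2\le e^{|s|^2/2}\,e^{1/2}\mathcal M_R\,e^{(|s|+1)^2}\le\mathcal M_R\,e^{2|s|^2+7/2}.$$

Let $E_n$ be the Taylor polynomial of $E$ of degree $n-1$, where $n\ge1$. Put $r=\sqrt{n/2}$ and $\ell=e^{-2}r$. Cauchy's estimate on $|s|=r$ gives, for $0\le s\le\ell$,

$$|E(s)-E_n(s)|^2\le\frac{\mathcal M_Re^{n+7/2}e^{-4n}}{(1-e^{-2})^2}\le45\,e^{-3n}\mathcal M_R .$$

Expansion in Legendre polynomials gives $E_n(0)^2\le(n^2/\ell)\int_0^\ell E_n^2\,ds$. Since $E_n(0)=E(0)$, it follows that

$$E(0)^2\le2\sqrt2\,e^2n^{3/2}\mathcal Q_{0,R}+90\,n^2e^{-3n}\mathcal M_R .$$

Using $\sqrt n\,e^{-2n}\le e^{-2}$, we obtain for every integer $n\ge1$

$$\langle g(z)\rangle^2\le21\,n^{3/2}\left(\mathcal Q_{0,R}[g]+e^{-n}\mathcal M_R[g]\right).\tag{12}$$

We next construct functions that attain the power $3/2$. Let $0<\rho\le1/2$, $L=\ln(1/\rho)$ and $\lambda=(L/12)^{3/2}$. Consider the entire function

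$$h(s)=e^{-s^2/4}\left(\frac{\sin\sqrt{\lambda s}}{\sqrt{\lambda s}}\right)^2 .$$

We have $h(0)=1$. For $s>0$ we have $0\le h\le\min(1,1/(\lambda s))$, so $\int_0^\infty h^2ds\le2/\lambda$. For complex $s$, the squared factor has modulus at most $e^{2\sqrt{\lambda|s|}}$, and $2\sqrt{\lambda|s|}\le|s|^2/16+3\lambda^{2/3}$. Therefore

$$|h(s_1+is_2)|\le\exp\left(-\tfrac3{16}s_1^2+\tfrac5{16}s_2^2+\tfrac L4\right).$$

In the transform $\hat h(k)=\int h(s)e^{-iks}ds$, shift the contour to $s_2=-8k/5$. This gives $|\hat h(k)|\le\sqrt{16\pi/3}\;e^{L/4-4k^2/5}$.

Define $g^0$ by $\hat g^0(k)=e^{k^2/2}\hat h(k)$. This function is real and bounded, and $\langle g^0(s+z)\rangle=h(s)$. By Plancherel's theorem,

$$\mathcal M[g^0]\le\int(g^0)^2\le\tfrac83\sqrt{5\pi/3}\;e^{L/2}\le7\rho^{-1/2}.$$

The product $\lambda\rho^{1/2}$ is largest at $L=3$, where it is below $1/35$. Hence $\mathcal Q_\rho[g^0]\le2/\lambda+7\rho^{1/2}\le3/\lambda$. Multiply $g^0$ by the square root of $\rho L^{3/2}/125$, a number that is at most $\rho\lambda/3$. The resulting function $g^{(\rho)}$ satisfies

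$$\mathcal Q_\rho[g^{(\rho)}]\le\rho,\qquad \mathcal P_\rho[g^{(\rho)}]\le\frac1{15}\le1-\rho,\qquad \langle g^{(\rho)}(z)\rangle^2=\frac{\rho L^{3/2}}{125}.\tag{13}$$

### B. Arbitrary learning rules

Let $K\ge1$ be real, and take $n=\lfloor\ln K\rfloor+1$ in Eq. (12), so that $e^{-n}\le1/K$. Both $Q$ and $M/K$ are at most $M_K$. Equation (11) then gives

$$D^2\le42\,\kappa\,(1+\ln K)^{3/2}\frac{M_K}{\sigma}.\tag{14}$$

We insert this into Eq. (8) and integrate, using $a(0)=0$, $\sigma=\sin(\pi\epsilon_1)$ and $42\kappa<34$.

**Result 1.** *For every learning rule, every $K\ge1$ and every $t$,*

$$\cot^2\big(\pi\epsilon_K(t)\big)\le34\,(1+\ln K)^{3/2}\int_0^t\frac{dt'}{\sin(\pi\epsilon_1(t'))}.\tag{15}$$

In particular, if $\epsilon_1$ is nonincreasing and $\epsilon_K(t)\le1/4$, then

$$\epsilon_K(t)^2\ge\frac{\epsilon_1(t)}{272\,t\,(1+\ln K)^{3/2}}.$$

The bound extends to infinite ensembles. Letting $K\to\infty$ in Eq. (15) shows that $d>0$ whenever $a\ne0$. At such a time $t$, choose $K=1/\rho(t)$, for which $c_K(t)\le2d(t)$. We obtain

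$$\cot^2\big(\pi\epsilon_\infty(t)\big)\le68\,\big(1+2\ln G(t)\big)^{3/2}\int_0^t\frac{dt'}{\sin(\pi\epsilon_1(t'))}.\tag{16}$$

Suppose that $\epsilon_1=t^{-\gamma+o(1)}$ with $\gamma>0$, and let $X$ be the left side of Eq. (16). At late times $G^2\le X$, so $X\le(1+\ln X)^{3/2}\,t^{1+\gamma+o(1)}$. Consequently

$$\epsilon_\infty(t)\ge t^{-(1+\gamma)/2-o(1)}.$$

### C. Optimal rules for a prescribed variety

For $0<\rho<1$, define

$$V(\rho)=\sup\left\{\langle g(z)\rangle^2:\ \mathcal Q_\rho[g]\le\rho,\ \ \mathcal P_\rho[g]\le1-\rho\right\}.\tag{17}$$

This is a convex problem in $L^2(\Phi\,dw)$ with a bounded linear objective $\langle g(z)\rangle$, because $V_1=\int\phi^2/\Phi$ is finite. We prove the following.

**Result 2.** *Fix $0<\rho_*<1$, $K\le\infty$ and either ensemble output. Over all rules for which $\rho(t)\to\rho_*$,*

$$\inf\ \liminf_{t\to\infty}\ t\,\epsilon_g(t)=\frac{\langle|\zeta|\rangle}{V(\rho_*)},\tag{18}$$

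*where $\zeta$ is the mean or median in Eq. (6), evaluated at correlation $\rho_*$.*

We begin with the lower bound. Write $V=V(\rho_*)$ and fix $\delta>0$. Consider all pairs that dominate $(\mathcal Q_{\rho_*}[g],\mathcal P_{\rho_*}[g])$ coordinatewise for some $g$ with $\langle g(z)\rangle=1$. They form a convex set. By Eq. (17), its closure does not contain $(\rho_*,1-\rho_*)/(V+\delta)$. A strictly separating line has nonnegative coefficients, and a small increase makes both positive. Thus there is a real $K'>0$ such that, for all $g$,

$$\langle g(z)\rangle^2\le\frac{V+\delta}{\nu}\left(\mathcal Q_{\rho_*}[g]+\frac{\mathcal P_{\rho_*}[g]}{K'}\right),\qquad \nu=\rho_*+\frac{1-\rho_*}{K'}.\tag{19}$$

This inequality persists, with $2\delta$ in place of $\delta$, for the forms at $(\rho,R)$ when $(\rho,|R|)$ is close enough to $(\rho_*,1)$. To see this, reflect $g$ if necessary so that $R>0$. Rescaling $s$ in Eq. (10) gives

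$$\mathcal Q_{\rho,R}+\frac{\mathcal P_{\rho,R}}{K'}\ge\int_0^\infty ds\,e^{-\tau^2s^2/2}\sum_n\left(\rho^n+\frac{1-\rho^n}{K'}\right)\langle g(s+z)h_n(z)\rangle^2 .$$

Take any sequence of functions and parameters with $(\rho,\tau)\to(\rho_*,0)$ along which the right side is at most one. The functions are bounded in the Hilbert space with squared norm $\int_0^\infty e^{-s^2/2}\langle g(s+z)^2\rangle ds$. The weight of this space is at least a constant times $e^{-w^2/2-|w|}$, so each $\langle g(s+z)h_n(z)\rangle$ is a bounded linear functional on it. Along a weakly convergent subsequence, all these coefficients converge, including $\langle g(z)\rangle$. By Fatou's lemma, the limit function satisfies $\mathcal Q_{\rho_*}+\mathcal P_{\rho_*}/K'\le1$. Applying Eq. (19) to it proves the assertion.

Now put $Y=|a|/\sqrt{c_{K'}}$. When $t$ and $Y$ are both large, $(\rho,|R|)$ is close to $(\rho_*,1)$, and both $1/\sigma$ and $1/\tau$ equal $(1+o(1))\sqrt\nu\,Y$. In that region Eqs. (8) and (11) give

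$$2Y\dot Y\le\frac{\kappa(V+2\delta)}{\nu\sigma},\qquad\text{hence}\qquad \dot Y\le\frac{\kappa(V+3\delta)}{2\sqrt\nu}.$$

The same constant therefore bounds $\limsup Y/t$. Letting $\delta\to0$ gives $\liminf t\tau\ge\sqrt{2\pi}/V$. The lower bound in Eq. (18) follows from Eq. (6), since $\epsilon_g\ge1/2$ when $R\le0$.

For the converse we construct rules that follow a prescribed trajectory. Let $\rho(t)\in(0,1)$ be smooth and nonincreasing for $t\ge1$. Let $g$ be a bounded function satisfying the constraints in Eq. (17) at $\rho(t)$, with $\mu=\langle g(z)\rangle>0$. We will take either a fixed $g$ with constant $\rho$, or $g=g^{(\rho(t))}$. Prescribe $T(t)$ by

$$\cot(\pi\epsilon_\infty)=T^{-1/2}=\kappa+\int_1^t\frac{\mu^2}{\sqrt{2\pi\rho}}\,dt' .\tag{20}$$

Together with $\rho(t)$ and $R>0$, this determines $\tau$, $\sigma$, $R$ and $W$ as functions of time.

For $t\le1$, use Hebbian learning $f=\eta y$. It gives $a=\kappa\eta t$, $d=\eta^2t$ and $c=1+\eta^2t$. The choice $\eta^2=\rho(1)/(1-\rho(1))$ reaches the prescribed state at $t=1$. For $t>1$, use

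$$f=l\sigma\mu\left[y\,g(yu/\sigma)+\alpha\omega+\beta\xi\right],\tag{21}$$

where $\omega$ and $\xi$ are independent random signs and

$$\alpha^2=\kappa\left(\tau\rho-\sigma\mathcal Q_{\rho,R}[g]\right),\qquad \beta^2=\kappa\left(\tau(1-\rho)-\sigma\mathcal P_{\rho,R}[g]\right)-\frac{\dot\rho}{\rho\mu^2}.$$

Rescaling $s$ in Eq. (10) shows that $\sigma\mathcal Q_{\rho,R}\le\tau\mathcal Q_\rho$ and $\sigma\mathcal P_{\rho,R}\le\tau\mathcal P_\rho$. Both $\alpha^2$ and $\beta^2$ are therefore nonnegative. On the prescribed trajectory,

$$\frac Da=\kappa\tau\mu^2,\qquad \frac Q{a^2}=\kappa\tau\mu^2T,\qquad \frac P{a^2}=\kappa\tau\mu^2W-\tau^2\frac{\dot\rho}{\rho}.$$

Equation (5) then reads $\dot T=-\kappa\tau\mu^2T$ and $d(W/T)/dt=d(1/\rho)/dt$, which the prescribed trajectory satisfies. By uniqueness, it is the actual trajectory.

Take $\rho\equiv\rho_*$. Then $\tau\sim\sqrt{2\pi}/(\mu^2t)$, and Eq. (6) gives $t\epsilon_g\to\langle|\zeta|\rangle/\mu^2$. By truncation and rescaling, bounded functions give values of $\mu^2$ arbitrarily close to $V(\rho_*)$. This proves Result 2.

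For $K=\infty$, the optimal coefficient in Eq. (18) is $C(\rho)=\kappa\sqrt\rho/V(\rho)$. Equation (12) with $n=\lfloor L\rfloor+1$ gives $V\le42\rho(1+L)^{3/2}$, and Eq. (13) gives $V\ge\rho L^{3/2}/125$. In terms of the gain, for $G\ge\sqrt2$,

$$\frac{\kappa\,G}{42\,(1+2\ln G)^{3/2}}\le C\le\frac{125\,\kappa\,G}{(2\ln G)^{3/2}}.\tag{22}$$

Moreover, $C(\rho)$ strictly exceeds the Kinouchi–Caticha coefficient $\kappa/V_1\simeq0.88$ for every $\rho<1$. The supremum in Eq. (17) is attained by weak compactness. For a maximizer $g$, let $F(x)=\langle g(\sqrt\rho\,x+\sqrt{1-\rho}\,z)\rangle_z$, which is entire. Then

$$\langle g(z)\rangle=\int F\phi,\qquad \mathcal Q_\rho[g]=\sqrt\rho\int F^2\Phi .$$

The Cauchy–Schwarz inequality gives $V\le\sqrt\rho\,V_1$. Equality would make $F\Phi$ a nonzero multiple of $\phi$ on the whole complex plane, so that $\Phi$ would have no zeros. By Hadamard's theorem, $\Phi$ would then be the exponential of a polynomial of degree at most two, which it is not.

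The same construction shows that Result 1 is sharp. For a fixed $K\ge2$, take $\rho\equiv1/K$ and $g=g^{(\rho)}$. The left side of Eq. (15) is asymptotically at least $\mu^4t^2/(4\pi\rho)$, while the integral is asymptotic to $\mu^2t^2/(2\sqrt{2\pi})$. Thus **the factor $34(1+\ln K)^{3/2}$ cannot be replaced by anything smaller than $(\ln K)^{3/2}/(125\sqrt{2\pi})$.**

For $K=\infty$, take $\rho(t)=t^{\gamma-1}/2$ with $0\le\gamma<1$, and $g=g^{(\rho(t))}$. Equation (20) gives

$$\epsilon_1\asymp t^{-\gamma}(\ln t)^{-3/2},\qquad \epsilon_\infty\asymp t^{-(1+\gamma)/2}(\ln t)^{-3/2}.$$

The two sides of Eq. (16) then have the same order.

### D. Sparse reflection learning

The rules of Eq. (21) use a schedule and injected noise. Neither is needed to attain the optimal exponent. Consider

$$f=-2u\,\Theta(-uv)\,\chi ,\tag{23}$$

where $\Theta$ is the step function and $\chi\in\{0,1\}$ equals one with probability $p(|u|)$, independently for each student. For $\chi\equiv1$, this is AdaTron learning [13] with learning rate two, which is the reflection step of Motzkin and Schoenberg [14]. We assume that, for some $b>0$,

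$$\int_0^xp(x')\,dx'\sim\frac{x^{1+b}}{1+b}\qquad(x\to0).\tag{24}$$

One example is $p(x)=\min(1,x^b)$. Another is the indicator function of $\bigcup_{j\ge2}[1/j,\ 1/j+j^{-2-b}]$. The second choice makes Eq. (23) a deterministic function of $\operatorname{sgn}(v)$ and $u$ alone. Put $\gamma=1/(1+b)$.

Equation (2) gives $dl^2/dt=4(1-l)\langle u^2\Theta(-uv)\chi\rangle$, so $l\equiv1$. It then gives $\dot R=2\langle|uv|\,\Theta(-uv)\chi\rangle$, which is a continuous positive function of $R$ on $[0,1)$. Hence $R\to1$ and $\sigma\to0$.

The function in Eq. (11) is $g(-x)=2\sigma x\,p(\sigma x)$ for $x>0$, and it vanishes for positive arguments. Introduce the measure $d\pi_\sigma=\sigma^{-b}p(\sigma x)\,dx$ on $x>0$. By Eq. (24), $\pi_\sigma([0,x])$ tends to $x^{1+b}/(1+b)$. It is also bounded by a constant times $x^{1+b}$, uniformly in $\sigma$. We may therefore replace $d\pi_\sigma$ by $x^bdx$ in the limit, for continuous integrands that converge locally uniformly under a common Gaussian bound.

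With $A=4\kappa\int_0^\infty x^{1+b}\phi(x)\,dx$, this gives

$$\frac{2D}{a}=\frac{4\kappa\sigma^{1+b}}{R}\int x\phi(x)\,d\pi_\sigma\sim A\sigma^{1+b},$$

$$\frac Mc=4\kappa\sigma^{1+b}\int_0^\infty ds\,e^{-\sigma^2s^2/2}\int x^2\phi(x+Rs)\,d\pi_\sigma\sim\frac{2+b}{3+b}A\sigma^{1+b}.$$

Adding the first two equations in (5), we find

$$\frac{d\ln\tau^2}{dt}=-\frac{2D}a+\frac Mc\sim-\frac{A\sigma^{1+b}}{3+b}.$$

Integration yields $A\sigma^{1+b}\sim2\gamma(3+b)/t$. Thus $\epsilon_1\asymp t^{-\gamma}$ and $M/c\sim2\gamma(2+b)/t$.

To find the variety, regard $Q$ at fixed $R$ as a function $Q(\rho)$. If $\phi_\rho$ is the joint density of $(z,z')$, then

$$Q(\rho)=4\kappa\sigma^{3+2b}\int_0^\infty ds\,e^{-\sigma^2s^2/2}\iint xx'\,\phi_\rho(x+Rs,x'+Rs)\,d\pi_\sigma(x)\,d\pi_\sigma(x').$$

Hence $Q(0)\asymp Q(1/2)\asymp\sigma^{3+2b}$. In particular, $Q(1/2)\le M/4$ at late times.

The function $Q(\rho)$ is increasing and convex, and $Q(1)\le M$. For $\rho\ge1/2$ it follows that $Q/M\le1-\frac32(1-\rho)$. Equation (5) then gives

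$$\frac{d(1-\rho)}{dt}\ge\frac{M}{2c}(1-\rho).$$

Since $\rho<1$ at finite times and $\int(M/c)\,dt$ diverges, $\rho$ eventually falls below $1/2$ and stays there. From then on,

$$\dot\rho+\frac Mc\rho=\frac Qc\asymp\sigma^{1+2b}\asymp t^{-1-\gamma b}.$$

The quantity $Z=t^{\gamma b}\rho$ therefore obeys $\dot Z+(M/c-\gamma b/t)Z\asymp1/t$, with $M/c-\gamma b/t\sim\gamma(4+b)/t$. So $Z\asymp1$, that is, $\rho\asymp t^{\gamma-1}$. Equation (7) now gives the learning curves.

**Result 3.** *For every $0<\gamma<1$, the time-independent rule (23) with $b=1/\gamma-1$ satisfies, as $t\to\infty$ and uniformly in $K$,*

$$\epsilon_K\asymp t^{-\gamma}\left(t^{\gamma-1}+\frac1K\right)^{1/2}.\tag{25}$$

*In particular, $\epsilon_1\asymp t^{-\gamma}$ and $\epsilon_\infty\asymp t^{-(1+\gamma)/2}$. By Eq. (16), no rule with single-student exponent $\gamma$ has a larger ensemble exponent.*

## V. DISCUSSION

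The three classical rules all have small gain. Hebbian learning has $\rho=t/(1+t)$, so its gain tends to one. Perceptron and AdaTron learning both have limiting gain $\sqrt2$ [5]. Sparse reflection learning instead has a gain that diverges as $t^{(1-\gamma)/2}$. For $b=2$, its students have the same exponent $1/3$ as ordinary perceptron learning, while its ensemble has exponent $2/3$.

This does not conflict with the parallel learning curves seen in Ref. [7]. Equation (7) implies $\tan(\pi\epsilon_K)\ge\tan(\pi\epsilon_1)/\sqrt K$, so a fixed number of students cannot change the exponent. Equation (25) describes the crossover: the improved exponent holds as long as $t^{1-\gamma}\lesssim K$.

Our results also qualify the use of variety as a measure of a good rule. Any gain is compatible with a $1/t$ learning curve. However, every limiting gain above one makes the best ensemble strictly worse than the best single student, which sharpens the bound of Ref. [5]. The loss is small at moderate gain. Urbanczik's annealed perceptron ensemble has $\rho\to1/2$ and error $0.90/t$, so it is within about 2% of the optimum $C(1/2)$. At large gain, Eq. (22) shows that the loss grows almost in proportion to $G$.

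The mechanism is visible in Eq. (11). The useful signal $D$ comes entirely from the teacher's decision boundary $v=0$. An accurate ensemble would like to concentrate its mean update very near that boundary. Each student, however, locates the boundary only to within its own error, so the mean update is blurred on that larger scale. An oscillating rule can undo part of the blurring. By Eqs. (12) and (13), an improvement of order $n^{3/2}$ costs a variance exponential in $n$. An ensemble of $K$ students can average out such a variance only up to $n\approx\ln K$.

The analysis assumes isotropic Gaussian inputs, a noiseless teacher, and identical students that do not communicate. It takes the thermodynamic limit before the limits of large $t$ and $K$. The function $V(\rho)$ is determined variationally, and we have obtained the order of its behavior as $\rho\to0$ but not the leading coefficient.

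## VI. CONCLUSION

We have determined the limits of online ensemble learning by identical, noninteracting simple perceptrons over all learning rules. The ensemble error cannot fall below the geometric mean of the single-student error and $1/t$ by more than a factor of order $(\ln K)^{3/4}$, and this factor is attained. A single-student exponent $\gamma$ permits an ensemble exponent of at most $(1+\gamma)/2$, which a deterministic variant of AdaTron learning achieves. For a prescribed variety among students, Eq. (18) gives the exact optimal coefficient of $1/t$ for every ensemble size and for both outputs.
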